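\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\LL{\mathcal{L}}
\newcommand\wt{\operatorname{wt}}
\newcommand\MS{\operatorname{MS}}
\newcommand\Span{\operatorname{span}}

\title[The path formula for type $R_I$ moments]{A short proof of the path
  formula for moments of type $R_I$ polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A short proof is given of the theorem of Kim and Stanton that the generalized
  moments of type $R_I$ polynomials count weighted Motzkin--Schr\"oder paths.
  The moment functional is read off from a B\'ezout identity, and the theorem
  follows from one recurrence for paths.
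\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The type $R_I$ polynomials of Ismail and Masson \cite{IM} obey a three-term
recurrence whose last coefficient is linear in $x$. Kim and Stanton \cite{KS}
expressed their generalized moments as sums over lattice paths, extending
theorems of Viennot \cite{Viennot} on ordinary orthogonal polynomials and of
Kamioka \cite{Kamioka} on Laurent biorthogonal polynomials. In this paper we give
a short proof of their formula, starting from the definitions.

Fix sequences $a_n$, $b_n$, $\lambda_n$ in a field and write
$e_n:=a_nx+\lambda_n$. Starting from $P_{-1}=0$ and $P_0=1$, the recurrence
\begin{equation}\label{eq:rec}
  P_{n+1}=(x-b_n)P_n-e_nP_{n-1},\qquad n\ge0,
\end{equation}
produces monic polynomials $P_n=P_n(x)$ of degree $n$. Put
\[
  d_m:=e_1\cdots e_m,\qquad Q_m:=P_m/d_m,\qquad
  V:=\Span\{x^nQ_m:n,m\ge0\}.
\]

\textbf{Our standing assumption is that $e_n$ and $P_n$ are relatively prime for
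  every $n\ge1$.} When $a_n\ne0$ this is the condition
$P_n(-\lambda_n/a_n)\ne0$ of \cite{KS}. We also allow $a_n=0$, in which case it
says that $\lambda_n\ne0$.

The moment functional is the linear functional $\LL$ on $V$ with
\begin{equation}\label{eq:orth}
  \LL(1)=1,\qquad \LL(x^nQ_m)=0\quad\text{for } 0\le n<m,
\end{equation}
and the formula in question \cite[Theorem~3.12]{KS} is
\begin{equation}\label{eq:main}
  \LL(x^nP_mQ_\ell)=\sum_{\pi}\wt(\pi),
\end{equation}
where $\pi$ runs over the Motzkin--Schr\"oder paths from $(0,m)$ to $(n,\ell)$.

We know of two earlier proofs: the original one, and that of Kim and Song
\cite[Sections~3 and~4]{KimSong}, which also covers type $R_{II}$. Both have
three stages. First a suitable basis of $V$ is established by repeated polynomial
division, and $\LL$ is defined on it. Next the case $m=0$ is proved by an
induction that removes the last step of a path. Finally $m$ is made arbitrary.
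For this Kim and Stanton use tilings and a sign-reversing involution, while Kim
and Song use a second induction that removes the first step of a path.

Of this scheme we keep only the first-step recurrence. We start from $n=0$,
where there is at most one path, instead of from $m=0$. That is the usual
approach when $\LL(P_mQ_\ell)=\delta_{m,\ell}$; see \cite[Theorem~3.4]{JS} for an
instance on the unit circle. For type $R_I$ this relation fails, and in
\cite[Corollary~3.15]{KS} the values $\LL(P_mQ_\ell)$ are deduced from
\eqref{eq:main}. Our observation is that they can be found beforehand. Indeed,
the definition of $Q_m$ lets us exchange the two indices,
\begin{equation}\label{eq:swap}
  P_mQ_\ell=(e_{\ell+1}\cdots e_mP_\ell)\,Q_m\qquad\text{for } m\ge\ell,
\end{equation}
and $\LL$ simply extracts the coefficient of $x^m$ from the polynomial in
parentheses.

In Section~\ref{sec:functional} we prove this rule for extracting coefficients.
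Together with B\'ezout's identity it leads to an explicit definition of $\LL$,
so that no basis of $V$ is required.

In Section~\ref{sec:moments} we prove \eqref{eq:main}. The path formula for
$\LL(x^nP_mP_\ell)$, obtained in \cite{KS} from a second involution, is a
corollary.

In Section~\ref{sec:bounded}, which is not needed for \eqref{eq:main}, we show
that the same argument replaces the involution used in \cite{KS} for paths of
bounded height.

\section{The linear functional for type $R_I$ polynomials}
\label{sec:functional}

In this section we prove the Favard-type theorem of Ismail and Masson
\cite[Theorem~2.1]{IM}, in the form given in \cite[Theorem~2.1]{KS}.

\begin{thm}\label{thm:L}
  Exactly one linear functional $\LL$ on $V$ satisfies \eqref{eq:orth}.
\end{thm}

We write $[x^m]p$ for the coefficient of $x^m$ in $p$, and we set
$\deg 0=-\infty$. The following lemma restates the known normalization
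$\LL(x^mQ_m)=1$; see \cite[Corollary~2.2]{IM} and \cite[Corollary~3.16]{KS}.

\begin{lem}\label{lem:coeff}
  If $\LL$ satisfies \eqref{eq:orth} and $p$ is a polynomial with $\deg p\le m$,
  then
  \[
    \LL(pQ_m)=[x^m]p.
  \]
\end{lem}
\begin{proof}
  For $m\ge1$, multiplying the recurrence for $P_{m+1}$ by $x^{m-1}/d_m$ gives
  \[
    x^{m-1}e_{m+1}Q_{m+1}=x^{m-1}(x-b_m)Q_m-x^{m-1}Q_{m-1}.
  \]
  Applying $\LL$ we get $0=\LL(x^mQ_m)-\LL(x^{m-1}Q_{m-1})$. Hence
  $\LL(x^mQ_m)=1$ for all $m\ge0$, and the lower terms of $p$ contribute nothing
  by \eqref{eq:orth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
  By \eqref{eq:rec} and the standing assumption,
  \[
    \gcd(P_{k+1},P_k)=\gcd(P_k,P_{k-1})=\dots=\gcd(P_1,P_0)=1.
  \]
  Let $V_k$ be the space of fractions $g/d_k$ with $g$ a polynomial of degree at
  most $2k$. For each $f\in V_k$ there is a unique pair $(u,v)$ of polynomials
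  with
  \begin{equation}\label{eq:bezout}
    d_kf=uP_k-vP_{k+1},\qquad \deg u\le k,\quad \deg v<k.
  \end{equation}
  Indeed, $V_k$ and the space of pairs both have dimension $2k+1$, and
  $uP_k=vP_{k+1}$ forces $P_{k+1}\mid u$, hence $u=v=0$. Define the linear
  functional
  \[
    \LL_k(f):=[x^k]u.
  \]

  Multiplying \eqref{eq:bezout} by $e_{k+1}$ and using
  $e_{k+1}P_k=(x-b_{k+1})P_{k+1}-P_{k+2}$, we obtain
  \begin{equation}\label{eq:next}
    d_{k+1}f=\bigl((x-b_{k+1})u-e_{k+1}v\bigr)P_{k+1}-uP_{k+2}.
  \end{equation}
  This is \eqref{eq:bezout} for $k+1$, and the coefficient of $x^{k+1}$ in the
  large parentheses is $[x^k]u$. Thus $V_k\subseteq V_{k+1}$ and $\LL_{k+1}$
  extends $\LL_k$. Since $x^nQ_m\in V_k$ for $k\ge\max(n,m)$, the $\LL_k$
  together define a functional $\LL$ on $V$. If $n\le m$, then the pair for
  $f=x^nQ_m$ and $k=m$ is $(x^n,0)$, so $\LL(x^nQ_m)=\delta_{n,m}$. This gives
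  \eqref{eq:orth}.

  For uniqueness, rewrite \eqref{eq:bezout} as $f=uQ_k-ve_{k+1}Q_{k+1}$. By
  Lemma~\ref{lem:coeff}, any functional satisfying \eqref{eq:orth} sends $f$ to
  $[x^k]u$.
\end{proof}

\begin{remark}
  The functional $\LL_k$ is an algebraic form of Gauss quadrature. If the zeros
  $\xi$ of $P_{k+1}$ are simple, then Lagrange interpolation of $u$ gives
  \[
    \LL_k(g/d_k)=\sum_{\xi}\frac{g(\xi)}{P_k(\xi)P'_{k+1}(\xi)}.
  \]
  See \cite[Chapter~I]{Chihara} for the classical rule and \cite{BPR} for rules
  attached to a recurrence of type $R_{II}$. A different construction of the
  functional, using resolvents of tridiagonal pencils, is due to Beckermann,
  Derevyagin, and Zhedanov \cite{BDZ}.
\end{remark}

\section{Moments and Motzkin--Schr\"oder paths}
\label{sec:moments}

In this section we prove \eqref{eq:main}. The only property of $\LL$ that we
use, besides linearity, is Lemma~\ref{lem:coeff}.

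\begin{defn}\cite[Definition~3.4]{KS}
  A \emph{Motzkin--Schr\"oder path} is a lattice path that never goes below
  height $0$ and uses the following steps. The weights are those of a step
  leaving height $h$.
  \[
    \begin{array}{c|cccc}
      & \text{up} & \text{horizontal} & \text{vertical down} & \text{diagonal down}\\
      \hline
      \text{step} & (1,1) & (1,0) & (0,-1) & (1,-1)\\
      \text{weight} & 1 & b_h & a_h & \lambda_h
    \end{array}
  \]
  Multiplying the weights of the steps of $\pi$ gives its \emph{weight}
  $\wt(\pi)$. We write $\MS_{n,m,\ell}$ for the finite set of such paths from
  $(0,m)$ to $(n,\ell)$.
\end{defn}

\begin{thm}\cite[Theorem~3.12]{KS}\label{thm:main}
  For all nonnegative integers $n$, $m$, and $\ell$,
  \[
    \LL(x^nP_mQ_\ell)=\sum_{\pi\in\MS_{n,m,\ell}}\wt(\pi).
  \]
\end{thm}
\begin{proof}
  Fix $\ell$, call the left side $M(n,m)$, and use induction on $2n+m$.

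  Let $n=0$. If $m<\ell$, then there is no path, and $M(0,m)=0$ by
  Lemma~\ref{lem:coeff}. If $m\ge\ell$, then the only path consists of $m-\ell$
  vertical down steps, and the same lemma gives its weight:
  \[
    M(0,m)=\LL\bigl((e_{\ell+1}\cdots e_mP_\ell)Q_m\bigr)
    =[x^m](e_{\ell+1}\cdots e_mP_\ell)=a_{\ell+1}\cdots a_m.
  \]

  Let $n\ge1$. By \eqref{eq:rec},
  $xP_m=P_{m+1}+b_mP_m+a_mxP_{m-1}+\lambda_mP_{m-1}$. Multiplying by
  $x^{n-1}Q_\ell$ and applying $\LL$ gives
  \begin{equation}\label{eq:step}
    \begin{split}
      M(n,m)={}&M(n-1,m+1)+b_mM(n-1,m)\\
      &+a_mM(n,m-1)+\lambda_mM(n-1,m-1),
    \end{split}
  \end{equation}
  where the last two terms are absent if $m=0$. By the induction hypothesis, the
  four terms are the total weights of the paths in $\MS_{n,m,\ell}$ whose first
  step is up, horizontal, vertical down, and diagonal down, respectively.
\end{proof}

Since $P_\ell=d_\ell Q_\ell$, the theorem also evaluates $\LL(x^nP_mP_\ell)$.

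\begin{cor}\cite[Theorem~3.18]{KS}
  For $n,m,\ell\ge0$, the moment $\LL(x^nP_mP_\ell)$ is the total weight of the
  paths in $\MS_{n+\ell,m,0}$ that end with $\ell$ down steps, each vertical or
  diagonal.
\end{cor}
\begin{proof}
  Expanding $d_\ell$ gives
  \[
    \LL(x^nP_mP_\ell)=\sum_{I\sqcup J=\{1,\dots,\ell\}}
    \LL(x^{n+|I|}P_mQ_\ell)\prod_{i\in I}a_i\prod_{j\in J}\lambda_j.
  \]
  By Theorem~\ref{thm:main}, the summand is the total weight of the paths that go
  from $(0,m)$ to $(n+|I|,\ell)$ and then descend to $(n+\ell,0)$, vertically from
  the heights in $I$ and diagonally from those in $J$.
\end{proof}

\section{Paths of bounded height}
\label{sec:bounded}

In this section we apply the same argument to a single functional $\LL_k$.

Fix integers $0\le r,s\le k$, and let $\mu^{\le k}_{n,r,s}$ be the total weight
of the paths in $\MS_{n,r,s}$ that never go above height $k$. As in \cite{KS},
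put $P_n^*(x):=x^nP_n(1/x)$, and let $\delta^j$ replace every $a_i,b_i,\lambda_i$
by $a_{i+j},b_{i+j},\lambda_{i+j}$. When all $a_i$ vanish, the next theorem goes
back to Viennot \cite{Viennot}.

\begin{thm}\cite[Theorem~5.3]{KS}\label{thm:bounded}
  With this notation,
  \[
    P^*_{k+1}\sum_{n\ge0}\mu^{\le k}_{n,r,s}x^n=
    \begin{cases}
      x^{s-r}P^*_r\,\delta^{s+1}P^*_{k-s} & \text{if } r\le s,\\[3pt]
      \Bigl(\prod_{i=s+1}^r(a_i+\lambda_ix)\Bigr)P^*_s\,\delta^{r+1}P^*_{k-r}
      & \text{if } r>s.
    \end{cases}
  \]
\end{thm}

We first extend $\LL_k$ to every $f$ for which $d_kf$ is a polynomial. Since
$P_k$ and $P_{k+1}$ are relatively prime, we can still write
$d_kf=uP_k-vP_{k+1}$, now without degree bounds, and $u$ is unique modulo
$P_{k+1}$. Expanding in descending powers of $x$, we may therefore define
\[
  \LL_k(f):=[x^{-1}]\frac{u}{P_{k+1}}.
\]
This is linear in $f$, and it equals $[x^k]u$ when $\deg u\le k$.

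\begin{lem}\label{lem:bounded}
  For $n\ge0$ and $0\le r,s\le k$, we have
  $\LL_k(x^nP_rQ_s)=\mu^{\le k}_{n,r,s}$.
\end{lem}
\begin{proof}
  For $n=0$ this is Theorem~\ref{thm:main}, because $P_rQ_s\in V_k$ and a
  vertical path from height $r$ respects the bound. For $n\ge1$ the recurrence
  \eqref{eq:step} holds with $\LL_k,r,s$ in place of $\LL,m,\ell$. Taking $u=0$
  shows that $\LL_k(x^{n-1}P_{k+1}Q_s)=0$, so the term for an up step from height
  $k$ disappears. The lemma follows by induction on $2n+r$ as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
  Let $h=\max(r,s)$. By \eqref{eq:swap} we have $P_rQ_s=pQ_h$ with
  $\deg p\le h$, where $p=P_r$ if $r\le s$ and $p=e_{s+1}\cdots e_rP_s$ if $r>s$.

  The pair in \eqref{eq:bezout} for $Q_h\in V_h$ is $(1,0)$. By \eqref{eq:next},
  passing from $V_j$ to $V_{j+1}$ replaces $(u,v)$ by
  $((x-b_{j+1})u-e_{j+1}v,\,u)$. This is \eqref{eq:rec} with shifted
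  coefficients, so the pair for $Q_h\in V_k$ has $u=\delta^{h+1}P_{k-h}$.
  Lemma~\ref{lem:bounded} now gives
  $\mu^{\le k}_{n,r,s}=[x^{-1}](x^npu/P_{k+1})$. Since $\deg(pu)\le k$, we obtain
  \[
    P_{k+1}\sum_{n\ge0}\mu^{\le k}_{n,r,s}x^{-n-1}=p\,\delta^{h+1}P_{k-h}.
  \]
  Replace $x$ by $1/x$ and multiply by $x^k$. The right side becomes
  $x^hp(1/x)\,\delta^{h+1}P^*_{k-h}$, which is the stated expression in both
  cases.
\end{proof}

\end{document}
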